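# Supersymmetric Electroweak Corrections to $W^\pm H^\mp$ Associated Production at the LHC beyond One Loop

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The electroweak corrections to $b\bar b\to W^\pm H^\mp$ in the minimal supersymmetric standard model are known at one loop. We extend the virtual corrections to all orders for a heavy charged Higgs boson, with superpartner masses of the same order or larger. Fixed-angle Sudakov formulas do not describe the total cross section, which is dominated by soft and forward $W$ bosons. We derive one correction factor that covers these regions as well as wide angles. Combined with the one-loop result, it fixes the relative corrections $\alpha^nL^{2n}$, $\alpha^nL^{2n-1}$ and $\alpha^nL^{2n-2}$ at every loop order, where $L=\ln(m_{H^+}^2/m_W^2)$. We integrate it analytically, give explicit two-loop coefficients, and sum the leading top Yukawa logarithms in closed form. In the dominant regions the genuine supersymmetric corrections reduce to two constants, to all orders. For the bottom Yukawa part of the cross section they cancel from the four highest powers of $L$ in the ratio to neutral Higgs production.

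## 1. Introduction

A charged Higgs boson found at the Large Hadron Collider (LHC) would prove that the scalar sector is larger than that of the standard model (SM). In the minimal supersymmetric standard model (MSSM) it can be produced with a $W$ boson, by $b\bar b$ annihilation at tree level or by gluon fusion at one loop [1].

Yang, Li, Jin and Zhu [2] calculated the $O(\alpha_{ew}m_{t(b)}^2/m_W^2)$ and $O(\alpha_{ew}m_{t(b)}^4/m_W^4)$ corrections to the $b\bar b$ channel. They found Yukawa corrections beyond $-12\%$ at low $\tan\beta$, and genuine supersymmetric (SUSY) corrections of a few percent away from thresholds. The QCD and SUSY-QCD corrections followed [3], and later the higher-order soft-gluon terms [4]. Dao, Hollik and Le [5] completed the one-loop electroweak (EW) calculation in the complex MSSM. They also resummed the neutral Higgs propagator corrections and the $\tan\beta$-enhanced shift of the bottom Yukawa coupling [6]. To our knowledge this is the most accurate EW result for the process.

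For a heavy $H^\pm$, each EW loop brings two powers of a large logarithm. These logarithms are understood beyond one loop at fixed scattering angle [7–9], including in SUSY models [10], and the double logarithms in heavy Higgs decays have been exponentiated [11]. These results do not give the $W^\pm H^\mp$ cross section. Already at tree level it is logarithmically enhanced by $W$ bosons that are soft or collinear to the $b$ quark. Their transverse momentum is a third scale, which ranges from $m_W$ to $m_{H^+}$.

Here we sum the three leading towers of logarithms over this whole range and determine how the superpartners enter at every order. We use the effective theory of Refs. [8,9] and the anomalous dimensions of Ref. [12]. Evolving separately above and below the emission scale is an idea from QCD jet rates [13], and our leading tower for gauge boson emission has the form of the three-jet rate found there. The factorization properties that we take from the literature are stated explicitly.

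Section 2 contains the derivation and the analytic results. Section 3 gives numerical examples and the conclusion. Group factors and phase-space integrals are worked out in Appendices A and B.

## 2. Calculations

We consider $b(p_1)\bar b(p_2)\to W^-(k)H^+(p_3)$. The conjugate process is treated in the same way. We write $M=m_{H^+}$ and $\hat s=(p_1+p_2)^2$, and define

$$
s_{1,2}=2p_{1,2}\cdot k,\qquad z=\frac{M^2}{\hat s},\qquad x=\frac{s_1}{s_1+s_2},\qquad \kappa^2=\frac{s_1(s_1+s_2)}{M^2}. \tag{1}
$$

Then $\hat t=(p_1-k)^2=m_W^2-s_1$, and the phase space is $s_1s_2\ge m_W^2\hat s$. The $W$ is soft for $z\to1$ and collinear to the $b$ quark for $x\to0$. In both cases $\kappa\ll M$.

We work at leading power in $m_W/M$, with $m_t$, $m_Z$ and $m_h$ of order $m_W$, and $\hat s$ of order $M^2$. The superpartner masses are of order $M$ or larger, with no threshold close to $M$. Their mixings and phases are arbitrary. We set $V_{tb}=1$, neglect the heavy Higgs widths against $m_W$, and exclude the Coulomb region at the $W^-H^+$ threshold.

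As in Ref. [2], we calculate virtual corrections and leave out QCD. Photon infrared poles are subtracted in the $\overline{\rm MS}$ scheme at $\mu=m_W$, following Ref. [8]. Real photon emission depends on the experimental cuts and must be added separately.

The Higgs sector consists of the SM doublet $\Phi$ and a heavy doublet ${\cal H}=(H^+,H^0)$, where the complex field $H^0$ contains $H$ and $A$. The Yukawa couplings are

$$
{\cal L}=-y_t\bar Q\tilde\Phi t_R-\eta_t\bar Q\tilde{\cal H}t_R-\eta_b\bar b_R{\cal H}^\dagger Q+{\rm h.c.} \tag{2}
$$

At tree level $|\eta_t|=y_t\cot\beta$ and $|\eta_b|=y_b\tan\beta$. We neglect $m_b$ except in $\eta_b$, and renormalize $\eta_{t,b}$ at the scale $M$.

We use the $\overline{\rm MS}$ couplings of the SM, $(a_1,a_2,a_t)=(g'^2,g^2,y_t^2)/16\pi^2$, and $a_Z=a_1+a_2$. They run inside integrals over $\mu$ and are otherwise taken at $m_W$. A generic loop factor is denoted by $\alpha$, and

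$$L=\ln(M^2/m_W^2),\qquad \lambda=\ln(m_Z^2/m_W^2).$$

Up to phases, the tree amplitudes are

$$
\begin{aligned}
{\cal M}_B^{(0)}&=\frac{g\eta_b}{\sqrt2}\,\bar v(p_2)\left[\frac{(\not p_1-\not k)\not\varepsilon}{\hat t-m_t^2}+\frac{2p_3\cdot\varepsilon}{\hat s-M^2}\right]P_Lu(p_1),\\
{\cal M}_T^{(0)}&=\frac{g\eta_t}{\sqrt2}\,\frac{m_t}{\hat t-m_t^2}\,\bar v(p_2)\not\varepsilon P_Lu(p_1).
\end{aligned} \tag{3}
$$

The channels $X=B,T$ have opposite $\bar b$ helicities and do not interfere at any order, so $\sigma=\sigma_B+\sigma_T$. We associate with them the labels $q=b,t$.

Let $F$ be the $b\bar b$ luminosity, normalized by $\sigma=\int(d\hat s/\hat s)F(\hat s)\hat\sigma$, and put

$$
w(z)=\frac{F(M^2/z)}{F(M^2)},\qquad \sigma_q=\frac{\pi|\eta_q|^2}{12M^2}F(M^2). \tag{4}
$$

For $\kappa\gg m_W$, squaring Eq. (3) gives

$$
\frac{d\sigma_B^{(0)}}{dz\,dx}=\sigma_ba_2\,w\,\frac{1+z^2}{1-z}\,\frac{1-x}{x},\qquad
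\frac{d\sigma_T^{(0)}}{dz\,dx}=\sigma_ta_t\,w\,(1-z)\,\frac{1-x}{x}. \tag{5}
$$

Here the $W$ is transverse in channel $B$ and is a Goldstone boson in channel $T$. The other polarizations contribute only at $\kappa\sim m_W$ [14].

The region $\kappa\ll M$ therefore gives $\sigma_B^{(0)}\propto L^2$ and $\sigma_T^{(0)}\propto L$, while $\kappa\sim M$ gives no logarithm. The first, second and third towers are the terms $\alpha^nL^{2n}$, $\alpha^nL^{2n-1}$ and $\alpha^nL^{2n-2}$ relative to the leading tree term.

**Genuine SUSY corrections.** For $\kappa\ll M$ we integrate out all modes of virtuality $M^2$, including every superpartner. The SM fields and a static doublet ${\cal H}_v$ remain. At leading power ${\cal H}_v$ has only gauge interactions.

A leading-power production operator contains ${\cal H}_v$ and one collinear field for each beam. Each beam carries baryon number, so both fields are quarks. Gauge invariance then leaves

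$$
O_b=\bar b_R{\cal H}_v^\dagger Q,\qquad O_t=\bar Q\tilde{\cal H}_vt_R, \tag{6}
$$

with Wilson lines understood. Each has a single Dirac structure for back-to-back quarks. The low-energy Lagrangian conserves the number of $b_R$ quarks, so $O_b$ contributes only to channel $B$ and $O_t$ only to channel $T$. Hence, to all orders and up to powers of $\kappa/M$,

$$
{\cal M}_X=C_q(\mu)\,\langle W^-H^+|O_q(\mu)|b\bar b\rangle,\qquad C_q=\eta_q+\dots \tag{7}
$$

The matrix element contains only SM parameters and the kinematics. All genuine SUSY corrections are in the two numbers $C_b$ and $C_t$. This includes the terms of Ref. [6] and the full dependence on the ratios of superpartner masses to $M$.

The same $C_b$ multiplies the amplitude for $b\bar b\to H^0$. It therefore cancels in

$$
R=\frac{\sigma_B(W^-H^+)+\sigma_B(W^+H^-)}{\sigma(b\bar b\to H)+\sigma(b\bar b\to A)}, \tag{8}
$$

where the denominator is the hadronic cross section with the same definition of the corrections.

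Superpartners can affect $R$ only through the region $\kappa\sim M$. This region has relative weight $1/L^2$, and a superpartner loop costs a factor $\alpha$ with no logarithm. The effect is thus of relative order $\alpha^nL^{2n-4}$ at most. **The four leading towers of $R$ are independent of the SUSY parameters at every loop order.** Likewise, the three leading towers of $\sigma_T$ depend on the superpartners only through $|C_t|^2$.

**Resummation.** We use three known results.

(i) In the unbroken theory, an amplitude with $\overline{\rm MS}$-subtracted infrared poles obeys $d{\cal M}/d\ln\mu=\Gamma{\cal M}$. With one heavy leg, and to the accuracy needed [8,12],

$$
\Gamma=4\sum_{i<j}(\hat a_2\,T_i\cdot T_j+\hat a_1Y_iY_j)\,\ell_{ij}+\sum_i\gamma_i. \tag{9}
$$

All charges are incoming. For two light legs $\ell_{ij}=\ln[\mu^2/(-s_{ij})]$, and for the heavy leg $\ell_{iH}=\ln[M\mu/(-s_{iH})]$. Here $s_{ij}=\pm2p_i\cdot p_j+i0$, with the plus sign if both legs are incoming or both outgoing. The coupling $\hat a_i=a_i(1+k_ia_i)$ includes the two-loop cusp term. The constants are listed in Appendix A.

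(ii) Symmetry breaking multiplies the amplitude at $\mu\sim m_W$ by $e^D$, where $D$ is linear in the large logarithms to all orders [8,9]. These are rapidity logarithms. At one loop, a boson $V$ contributes $2a_VI_V^2\ln(m_V^2/\mu^2)$ per unit rapidity along a Wilson line of squared charge $I_V^2$. At $\mu=m_W$ only the $Z$ term survives:

$$
D=2a_Z\lambda\sum_{i<j}I_iI_j\ell_{ij}+\sum_id_i,\qquad I=T^3-s_W^2Q_{\rm em}. \tag{10}
$$

The $d_i$ are $O(\alpha)$ constants, one for each external particle.

(iii) Amplitudes of the unbroken theory factorize in soft and collinear limits [15,16]. For our process the splitting amplitude depends on $s_1/\mu^2$ and $z$. The correction to the soft current depends on $\kappa^2/\mu^2$ and $x$. It is regular at $x\to0$, where it coincides with the $z\to1$ limit of the gauge boson splitting amplitude. In this common limit the tree current is multiplied by [15]

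$$
1-a_2\left[\left(\ln\frac{\mu^2}{\kappa^2}+i\pi\right)^2+\frac{\pi^2}{6}\right]+O(\alpha^2). \tag{11}
$$

An incoming collinear leg also allows Glauber exchange with the other legs. This is imaginary at one loop and gains at most one rapidity logarithm per further loop [17].

Applied to the operators (6), Eq. (9) gives

$$
\begin{aligned}
{\rm Re}\,\Gamma_b&=\left(3\hat a_2+\tfrac59\hat a_1\right)\ln\frac M\mu-\tfrac{15}4a_2-\tfrac{11}{12}a_1+\tfrac12a_t,\\
{\rm Re}\,\Gamma_t&=\left(3\hat a_2+\tfrac{17}9\hat a_1\right)\ln\frac M\mu-\tfrac{15}4a_2-\tfrac{23}{12}a_1+\tfrac32a_t.
\end{aligned} \tag{12}
$$

The four-leg amplitude of channel $B$ has one isospin structure, and

$$
\begin{aligned}
{\rm Re}(\Gamma_B-\Gamma_b)&=4\hat a_2\ln\frac{\kappa^2}{\mu^2}+A-b_2a_2,\\
A&=\left(\hat a_2-\frac{\hat a_1}3\right)\ln\frac{M^2}{\hat s-s_1}-\frac{2\hat a_1}3\ln\frac{M^2}{\hat s-s_2}+\frac{2\hat a_1}9\ln z,
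\end{aligned} \tag{13}
$$

with $b_2=19/6$. The $\ln\mu$ term agrees with the derivative of Eq. (11). In channel $T$, $\Gamma_T$ is the $2\times2$ matrix (A3).

Define the emission scales $\mu_B=\kappa$ and $\mu_T=\sqrt{s_1}$, and let $l=\ln(\mu_X^2/m_W^2)$. Put $v=-\ln x$ in channel $B$ and $v=L-l$ in channel $T$. Appendix A shows that the large logarithms in $2\,{\rm Re}\,D$ are

$$
Z_X=2a_Z\lambda\left\{(I_1^2+I_2^2)L+I_W^2\,l+\left[(I_1+I_W)^2-I_1^2\right]v\right\}. \tag{14}
$$

Here $I_1=-\frac12+\frac13s_W^2$. The pair $(I_2,I_W)$ is $(-\frac13s_W^2,\,c_W^2)$ in channel $B$ and $(-I_1,\,\frac12-s_W^2)$ in channel $T$.

With $g_B=g$ and $g_T=y_t$, the correction factor is

$$
K_X=\frac{g_X^2(\mu_X)}{g_X^2(m_W)}\;e^{Z_X}
\left|\exp\left(-\int_{\mu_X}^M\frac{d\mu}\mu\Gamma_q\right)
\left[\exp\left(-\int_{m_W}^{\mu_X}\frac{d\mu}\mu\Gamma_X\right)\right]_{11}\right|^2. \tag{15}
$$

We derive it in three regions.

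(a) For $\mu_X\sim M$, the four-leg amplitude at $\mu_X$ has no large logarithm. Evolving it with (i) and applying (ii) gives Eq. (15). The first exponential is then $1+O(\alpha)$.

(b) For $m_W\ll\mu_X\ll M$, Eq. (7) applies. The coefficient $C_q(M)$ contains no power of $L$, and its evolution to $\mu_X$ gives the first exponential. By (iii), the emission at $\mu=\mu_X$ is given by the tree amplitude with coupling $g_X(\mu_X)$, and its one-loop correction has no large logarithm. Below $\mu_X$ the amplitude has four legs, and we continue as in (a).

(c) For $\mu_X\sim m_W$, we evolve $C_q$ down to $m_W$. The matrix element in Eq. (7) has a single virtuality, so its only large logarithms are the rapidity logarithms of (ii).

In the $H^+$ rest frame the beams extend to rapidities $\pm L/2$, and the real $W$ lies at $v/2$. A virtual $Z$ at positive rapidity couples to the total charge at larger rapidity. This is $I_1+I_W$ between $0$ and $v/2$, and $I_1$ between $v/2$ and $L/2$. At negative rapidity it couples to $I_2$. Adding the three intervals reproduces Eq. (14) at $l=0$.

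The charge $I_1+I_W$ is that of the $t_L$ or $t_R$ field in $O_q$. The result therefore holds for every $W$ polarization and any $m_t/m_W$.

Region (b) overlaps with both (a) and (c), so Eq. (15) also covers the transitions between them.

It remains to count what Eq. (15) omits. Two-loop non-cusp anomalous dimensions, the two-loop part of $D$, and Glauber terms not already in $\Gamma_X$ begin at $\alpha^2L$. Two-loop running of the couplings begins at $\alpha^3L^3$. All of these lie below the third tower.

The only other term in the third tower is the one-loop correction without logarithms, multiplied by the double-logarithmic exponential. This exponential is the same as for the tree term in each region:

- In (a) it is common to all isospin structures.
- In (b) the real one-loop emission amplitude has the tree isospin structure, and the imaginary part does not interfere at this accuracy.
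- In (c) it comes from $\Gamma_q$ alone.

The missing term is thus fixed by the one-loop correction $d\sigma_X^{(1)}$, and we obtain our main result:

$$
\boxed{\,d\sigma_X=K_X\left[d\sigma_X^{(0)}+d\sigma_X^{(1)}-K_X^{(1)}d\sigma_X^{(0)}\right]+d\sigma_X^{(0)}\sum_{n\ge2}O(\alpha^nL^{2n-3}).\,} \tag{16}
$$

Here $K_X^{(1)}$ is the $O(\alpha)$ term of $K_X$, and $d\sigma_X^{(0)}$ retains all masses. For $d\sigma_X^{(1)}$ one uses the virtual correction of Ref. [5], converted to our subtraction and couplings.

Further logarithms arise for $x\to1$, and in channel $T$ for $z\to1$. The weights (5) vanish there and these logarithms are integrable. Equation (16) therefore gives three towers of the total cross section in both channels.

**Total cross section in channel $B$.** Define

$$
K_q=\exp\left[-2\int_{m_W}^M\frac{d\mu}\mu\,{\rm Re}\,\Gamma_q+2a_Z\lambda\,(I_1^2+e_q^2s_W^4)L\right], \tag{17}
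$$

where $e_q$ is the quark charge. The factor $K_b$ is the counterpart of Eq. (15) for $b\bar b\to H^0$.

The term $-b_2a_2$ in Eq. (13) cancels the ratio of couplings in Eq. (15). With $p=2\lambda c_W^2$ and $r=\frac23\lambda s_W^2$, we find

$$
\begin{aligned}
\frac{K_B}{K_b}&=\exp\left[E(l)-ra_2v-2\int_{m_W}^\kappa\frac{d\mu}\mu A\right],\\
E(l)&=-2a_2(1+k_2a_2)l^2+pa_2l+\tfrac23b_2a_2^2l^3-\tfrac13b_2^2a_2^3l^4.
\end{aligned} \tag{18}
$$

The function $A$ vanishes for $z\to1$ and tends to $(\hat a_2-\hat a_1/9)\ln z$ for $x\to0$.

For three towers of $R$, the one-loop constant is needed only where the tree weight is $O(L^2)$. This is the region $x\ll1$, $1-z\ll1$, $l\gg1$. There $C_b$ and the constants $d_i$ of the quarks cancel in the ratio, leaving a factor $1+da_2$ with

$$
d=\frac{5\pi^2}{3}+2\lambda s_W^2+\frac{2\,{\rm Re}\,d_W}{a_2}. \tag{19}
$$

The first term is Eq. (11) at $\mu=\kappa$. The second is the difference between $H^+$ and $H^0$ of the static-field constant $d_H=-a_Z\lambda I_H^2$. The SM constant $d_W$ is the collinear function $D_C^{(W\to W_T)}$ of Ref. [9] at $\mu=m_W$, with its $\ln(\bar n\cdot p/\mu)$ term removed.

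The luminosity enters through

$$
\begin{aligned}
J(l)&=\int_0^1dz\,\frac{(1+z^2)\,w(z)\,z^{-(a_2-a_1/9)l}-2}{1-z}\equiv 1+w_1-w_3a_2l+\dots,\\
w_2&=1+\frac{2\pi^2}3+\int_0^1dz\,\frac{(1+z^2)w(z)-2}{1-z}\left(2\ln\frac{1-z}z-1\right).
\end{aligned} \tag{20}
$$

The first line defines $w_1$ and $w_3$. At tree level $R^{(0)}=a_2[L^2/2+w_1L+O(1)]$.

With $\delta=L-l$, the integration in Appendix B gives the three leading towers at all orders:

$$
\begin{aligned}
R={}&R^{(0)}+a_2w_2\left(e^{-2a_2L^2}-1\right)\\
&+a_2\int_0^Ldl\left\{e^{E(l)}\left[(1+da_2)\frac{1-e^{-ra_2\delta}}{ra_2}-1+e^{-ra_2\delta}J(l)\right]-\delta-w_1\right\}.
\end{aligned} \tag{21}
$$

Writing $R=R^{(0)}+a_2^2R_1+a_2^3R_2+\dots$, the one- and two-loop coefficients are

$$
\begin{aligned}
R_1={}&-\frac{L^4}6+\frac{p-r-4w_1}6L^3+\frac{d+(p-r)w_1-r-w_3-4w_2}2L^2+O(L),\\
R_2={}&\frac{L^6}{15}+\frac{12w_1+b_2-3p+r}{30}L^5\\
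&+\left[2w_2+\frac{w_3}2+\frac{(b_2-3p+r)w_1+r-k_2-d}6+\frac{p^2-pr+r^2}{24}\right]L^4+O(L^3).
\end{aligned} \tag{22}
$$

Unitarity provides a check of Eqs. (5) and (12). For $g'=y_t=0$, the virtual correction to $b\bar b\to H^0$ is $a_2(-\frac34L^2+\frac{15}4L)$. Emission of $W^-$ and $W^3$ adds $\frac32R^{(0)}$. Equation (20) gives $w_1=-\frac52+\int dz\,P_+w$, where $P_+=[(1+z^2)/(1-z)]_+$. The sum is $\frac32a_2L\int dz\,P_+w$, which is exactly the DGLAP logarithm of an isospin doublet.

**Total cross section in channel $T$.** For $x\ll1$, Appendix A gives, to two towers,

$$
K_T=K_t\exp\left[-\tfrac12Gl^2+h(z)\,l+\tfrac16G'l^3\right], \tag{23}
$$

where

$$
\begin{aligned}
G&=3a_2-\tfrac13a_1,\qquad G'=\tfrac{19}2a_2^2+\tfrac{41}{18}a_1^2,\\
h(z)&=2a_t+3a_2-a_1\left[\tfrac53+\tfrac43\ln(1-z)-\tfrac{16}9\ln z\right]-4a_Z\lambda I_1I_W.
\end{aligned} \tag{24}
$$

Let $w_T=\int_0^1dz\,(1-z)w$, and let $\langle\cdot\rangle$ be the average with this weight. Put $\Delta_z=m_t^2+zm_W^2/(1-z)$ and

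$$
u_0=\left\langle\frac{2m_W^2}{(1-z)\Delta_z}-\ln\frac{\Delta_z}{m_W^2}\right\rangle-1,\qquad u_1=\left\langle\ln\frac{1-z}z\right\rangle-1. \tag{25}
$$

Appendix B then gives the two leading towers:

$$
\frac{\sigma_T}{\sigma_ta_tw_TK_t}=\int_0^Ldl\,e^{-Gl^2/2}\left[1+\langle h\rangle l+\frac{G'l^3}6\right]+u_0+u_1e^{-GL^2/2}. \tag{26}
$$

The two-loop term on the right is

$$
\frac{G^2}{40}L^5+\frac{3G^2u_1-3G\langle h\rangle+G'}{24}L^4+O(L^3). \tag{27}
$$

The third tower is given by Eq. (16). We have not reduced it to closed form in this channel.

**Yukawa corrections.** Dropping gauge couplings in the loops leaves the class of corrections studied in Ref. [2]. There are then no cusp or rapidity logarithms, and Eq. (15) sums all terms $(a_tL)^n$.

The coupling runs as $a_t(\mu)/a_t=[1-\frac92a_t\ln(\mu^2/m_W^2)]^{-1}$. The anomalous dimensions are $\Gamma_b=\Gamma_B=\frac12a_t$, $\Gamma_t=\frac32a_t$ and $\Gamma_T=4a_t$. With $\xi=\frac92a_tL$, Eq. (15) becomes

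$$K_B=(1-\xi)^{1/9},\qquad K_T=(1-\xi)^{1/3}(1-\xi l/L)^{-4/9}.$$

The tree weight in channel $T$ is uniform in $0<l<L$. At leading logarithmic order and fixed $C_q(M)$, we therefore have

$$
\begin{aligned}
\frac{\sigma_B}{\sigma_B^{(0)}}&=(1-\xi)^{1/9},\\
\frac{\sigma_T}{\sigma_T^{(0)}}&=\frac{9(1-\xi)^{1/3}}{5\xi}\left[1-(1-\xi)^{5/9}\right]=1-\frac\xi9-\frac{19\xi^2}{243}+\dots
\end{aligned} \tag{28}
$$

## 3. Numerical results and conclusion

The following numbers are direct evaluations of the formulas above. No integration over fitted parton distributions has been performed.

The leading towers of Eqs. (21) and (26), multiplied by $K_q$, are

$$
\begin{aligned}
\frac{\sigma_B}{\sigma_B^{(0)}}&=1-\left(\tfrac{13}{12}a_2+\tfrac5{36}a_1\right)L^2+\left(\tfrac{319}{480}a_2^2+\tfrac{65}{432}a_1a_2+\tfrac{25}{2592}a_1^2\right)L^4+\dots,\\
\frac{\sigma_T}{\sigma_T^{(0)}}&=1-\left(\tfrac54a_2+\tfrac5{12}a_1\right)L^2+\left(\tfrac{141}{160}a_2^2+\tfrac{359}{720}a_1a_2+\tfrac{1141}{12960}a_1^2\right)L^4+\dots
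\end{aligned} \tag{29}
$$

These series are not exponentials of their one-loop terms. In channel $B$, the fixed-angle formula would give $11/4$ in place of $13/12$, and $121/32$ in place of $319/480$. It would overestimate this two-loop coefficient by a factor of 5.7.

As an example we take $M=2$ TeV, $a_1=8.1\times10^{-4}$, $a_2=2.69\times10^{-3}$, $a_t=6.1\times10^{-3}$, $s_W^2=0.23$ and $\lambda=0.252$, so that $L=6.43$. The factors $K_b$ and $K_t$ describe emission at $\mu_X\sim m_W$. The point $z=x=1/2$ corresponds to a $W$ transverse momentum of about 700 GeV.

| Factor | One loop, $K^{(1)}$ | Higher orders, $K-1-K^{(1)}$ |
|---|---|---|
| $K_b$ | $-3.6\%$ | $-0.1\%$ |
| $K_t$ | $-8.1\%$ | $-0.1\%$ |
| $K_B$ at $z=x=1/2$ | $-20.2\%$ | $+1.9\%$ |

The table does not include the non-logarithmic one-loop term in Eq. (16). In this example the higher orders are small for soft and forward emission, and reach two percent for a hard transverse $W$.

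A steep luminosity makes the subleading towers of the total cross section important. For $w(z)=z^4$, Eq. (20) gives $w_1=-5.53$, which is comparable in size to $L$. LHC predictions should therefore be made by integrating Eq. (16), rather than from the truncated series (22) or (29).

In conclusion, we have extended the virtual EW corrections to $b\bar b\to W^\pm H^\mp$ from one loop to the three leading logarithmic towers at all orders, for both the differential and the total cross section. The genuine SUSY corrections to the dominant regions reduce to $|C_b|^2$ and $|C_t|^2$. In the bottom Yukawa channel, which dominates at large $\tan\beta$, Eq. (21) gives the rate relative to neutral Higgs production with no SUSY parameter other than $M$. The results do not cover a light $H^\pm$ or light superpartners, and the lower powers of $L$ at two loops remain to be calculated.

## Appendix A

The one-loop field anomalous dimensions are [9,12]

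$$
\begin{aligned}
&\gamma_Q=-\tfrac94a_2-\tfrac1{12}a_1+\tfrac12a_t,\qquad \gamma_{t_R}=-\tfrac43a_1+a_t,\qquad \gamma_{b_R}=-\tfrac13a_1,\\
&\gamma_\Phi=-3a_2-a_1+3a_t,\qquad \gamma_W=-b_2a_2,\qquad \gamma_H=-\tfrac32a_2-\tfrac12a_1.
\end{aligned} \tag{A1}
$$

The couplings run as

$$
\frac{da_i}{d\ln\mu^2}=-b_ia_i^2,\qquad \frac{d\ln a_t}{d\ln\mu^2}=\tfrac92a_t-\tfrac94a_2-\tfrac{17}{12}a_1, \tag{A2}
$$

with $b_1=-41/6$ and $b_2=19/6$.

The two-loop cusp coefficient is $k=(\frac{67}9-\frac{\pi^2}3)C_A-\frac{20}9T_f-\frac89T_s$, where $T_f$ and $T_s$ are the summed indices of Dirac fermions and complex scalars [8]. This gives $k_1=-104/9$ and $k_2=70/9-2\pi^2/3$.

*Three legs.* For $O_q$ we have ${\rm Re}\,\ell_{12}=2\,{\rm Re}\,\ell_{iH}=2\ln(\mu/M)$. Charge conservation reduces the dipole sum to $(T_1^2+T_2^2)\ln(M/\mu)$, and similarly for hypercharge. Adding Eq. (A1) gives Eq. (12).

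*Four legs.* The invariants are

$$
s_{12}=\hat s,\quad s_{1W}=-s_1,\quad s_{2W}=-s_2,\quad s_{1H}=s_1-\hat s,\quad s_{2H}=s_2-\hat s,\quad s_{WH}=s_1+s_2.
$$

In channel $B$, leg 2 is an isospin singlet and the $W$ is a triplet. Thus $T_1\cdot T_W=T_H\cdot T_W=-1$ and $T_1\cdot T_H=\frac14$. The hypercharges are $(Y_1,Y_2,Y_W,Y_H)=(\frac16,\frac13,0,-\frac12)$. Substitution in Eq. (9) gives Eq. (13).

In channel $T$, all legs are doublets, with hypercharges $(\frac16,-\frac16,\frac12,-\frac12)$. We use the isospin basis $e_1=\epsilon_{1W}\epsilon_{2H}$, $e_2=\epsilon_{1H}\epsilon_{2W}$. The tree amplitude is proportional to $e_1$, and $e_2$ vanishes for our external states. This explains the index 11 in Eq. (15).

Define

$$
\ell_s=\ell_{12}+\ell_{WH},\qquad \ell_t=\ell_{1W}+\ell_{2H},\qquad \ell_u=\ell_{1H}+\ell_{2W}.
$$

The differences $\rho=\ell_s-\ell_u$ and $\tau=\ell_t-\ell_u$ do not depend on $\mu$. We use $T_i\cdot T_j=\frac12P_{ij}-\frac14$, where $P_{ij}$ exchanges two indices, and the identity $\epsilon_{12}\epsilon_{WH}=e_1-e_2$. Then

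$$
\begin{aligned}
\Gamma_T={}&2\hat a_2\begin{pmatrix}-\tau&\rho-\tau\\ \rho&\tau\end{pmatrix}-\hat a_2(\ell_s+\ell_t+\ell_u)\\
&+\hat a_1\left(\frac\tau3-\frac{\ell_{12}}9-\ell_{WH}\right)+2\gamma_Q+\gamma_\Phi+\gamma_H.
\end{aligned} \tag{A3}
$$

The matrix is constant in $\mu$, so no path ordering is needed. Its contribution to the 11 element in Eq. (15) is

$$
\cosh\theta\Omega+\frac\tau\Omega\sinh\theta\Omega,\qquad \Omega^2=\rho^2-\rho\tau+\tau^2,\qquad \theta=2\int_{m_W}^{\mu_T}\frac{d\mu}\mu\,\hat a_2. \tag{A4}
$$

For $x\to0$, $\rho\to2\pi i$ while $\tau$ is real. The squared modulus is then even in $\rho$, so $\rho$ first enters through $\pi^2a_2^2l^2$, in the third tower. For two towers we may set $\rho=0$, which gives

$$
{\rm Re}(\Gamma_T-\Gamma_t)\to G\ln\frac{s_1}{\mu^2}+a_1\left[\tfrac43\ln(1-z)-\tfrac{16}9\ln z\right]+\gamma_Q+\gamma_\Phi-\gamma_{t_R}. \tag{A5}
$$

Integrating with Eq. (A2) gives Eqs. (23) and (24).

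*The $Z$ term.* At $\mu=m_W$, up to terms without large logarithms,

$$
\begin{aligned}
&\ell_{12}=-L,\qquad \ell_{1H}=\ell_{2H}=-\tfrac12L,\qquad \ell_{WH}=-\tfrac12(l+v),\\
&\ell_{1W}=-\tfrac12(L+l-v),\qquad \ell_{2W}=-\tfrac12(L+l+v).
\end{aligned} \tag{A6}
$$

Inserting these in Eq. (10) and using $\sum_iI_i=0$ gives Eq. (14). In channel $B$ the real parts of Eq. (A6) become exact for $x\to0$ and $z\to1$, so no further constant enters Eq. (19).

## Appendix B

*Channel $B$.* Put $\zeta=(1-z)/z$, so that $\delta=v-2\ln\zeta$, and write

$$w\,\frac{1+z^2}{1-z}=\frac2{1-z}+f(z).$$

The function $f$ is regular at $z=1$. At fixed $z$ we have $dx/x=dl$.

First take $l\gg1$ and $\delta\gg1$, and integrate over $z$ at fixed $l$. The term $2/(1-z)$, without the factor containing $A$, gives

$$
\int_0^\delta dv\,(1-e^{-v})\,e^{-ra_2v}=\frac{1-e^{-ra_2\delta}}{ra_2}-1+O(\alpha). \tag{B1}
$$

The remaining terms are regular at $z=1$. In them $x$ is negligible and $v=\delta+O(1)$, so they give $e^{-ra_2\delta}J(l)+O(\alpha)$.

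The one-loop constant differs from $da_2$ only near the ends of the $v$ interval, which is another $O(\alpha)$ effect. After integration over $l$, all these $O(\alpha)$ terms belong to the fourth tower.

Next consider the end $l\approx L$. The tree weight of the region $\delta<\Lambda$, in units of $\sigma_ba_2$, is

$$
N(\Lambda)=\int dz\left[\frac2{1-z}+f(z)\right](x_0-1-\ln x_0)\,\Theta(1-x_0),\qquad x_0=\frac{e^{-\Lambda}}{\zeta^2}. \tag{B2}
$$

For large $\Lambda$, the first term gives $\Lambda^2/2-\Lambda+1+2\pi^2/3$. The second gives $\int dz\,f\,(\Lambda+2\ln\zeta-1)$. Thus

$$N=\tfrac12\Lambda^2+w_1\Lambda+w_2.$$

The constant $w_2$ is the weight missed by the approximation $\delta\gg1$. It is concentrated at $l=L+O(1)$, where only the factor $e^{-2a_2L^2}$ is needed.

Finally consider the end $l=O(1)$. For $z\to1$, Eq. (3) reduces to the conserved current

$$j=\frac{2p_3}{s_1+s_2}-\frac{2p_1}{s_1},\qquad -j^2=\frac{4M^2s_2}{s_1(s_1+s_2)^2}.$$

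The first formula in Eq. (5) therefore remains valid with a massive $W$, and the phase-space boundary is $\kappa^2(1-x)=m_W^2$. The exact weight differs from Eq. (5) with the cut $l>0$ only where $x$ or $1-z$ is of order one. These corners have weight $O(1)$, and in them $K_B/K_b-1=O(\alpha L)$. To three towers they enter only through $R^{(0)}$.

Adding the three contributions gives Eq. (21).

*Channel $T$.* With all masses retained,

$$
\sum|{\cal M}_T^{(0)}|^2=y_t^2|\eta_t|^2\,\frac{s_1s_2+m_W^2\hat s}{(\hat t-m_t^2)^2}. \tag{B3}
$$

In the forward region $s_2=(1-z)\hat s$. For $m_t^2\ll s_0\ll M^2$, the weight of $s_1<s_0$, in units of $\sigma_ta_tw(1-z)\,dz$, is

$$
\int_{m_W^2/(1-z)}^{s_0}ds_1\,\frac{s_1+m_W^2/(1-z)}{(s_1+m_t^2-m_W^2)^2}=\ln\frac{s_0}{\Delta_z}+\frac{2m_W^2}{(1-z)\Delta_z}-1. \tag{B4}
$$

By Eq. (5), the weight of $s_1>s_0$ is $\ln(\zeta M^2/s_0)-1$.

After averaging over $z$, the tree weight is therefore uniform in $0<l<L$, with additional weights $u_0$ at $l=O(1)$ and $u_1$ at $l=L+O(1)$. Multiplying by Eq. (23) gives Eq. (26).
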